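# Exact ground-state reachability for variational quantum eigensolvers: Rydberg-atom rings of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetries can prevent a variational quantum eigensolver (VQE) from reaching its target. For a globally driven ring of Rydberg atoms, they have so far supplied necessary conditions, evaluated by computer for at most ten atoms. We determine the reachable states for every number $N\ge3$ of atoms. The resource Hamiltonians generate an independent special unitary algebra in each sector of the dihedral group, together with a one-dimensional center. Hence a state can be prepared exactly from the unexcited ring if and only if it is invariant under translations and reflections. An Ising ground state is always reachable. On even rings, an antiferromagnetic Heisenberg ground state is reachable if and only if it can be chosen with an even number of excitations. Both target Hamiltonians can be simulated if and only if $N$ is prime. We also prove that, for atoms in any geometry, the invariant-subspace test for reachability from the unexcited state is sufficient as well as necessary.

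## I. Introduction

Variational quantum eigensolvers prepare ground states by adjusting the parameters of a quantum evolution until the measured energy is minimal [1,2]. Rydberg-atom arrays are well suited to this task, as a single laser can drive many interacting atoms [3]. Such a drive preserves the symmetries of the array, however. It is therefore important to know which states it can prepare.

Singh, Kruckenhauser, van Bijnen, and Zeier [4] studied this question for a ring. They computed the resource Lie algebra for $N\le7$ and the invariant subspaces for $N\le10$. They then tested whether the initial state and the target share an invariant subspace. As they point out, this test is in general only necessary, and it requires knowledge of the target state. Carrera and Misguich [5] later found numerically that long random pulses on nine atoms can reproduce the statistics of Haar-random symmetric states.

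Results for all system sizes are known in other settings. These include uniform all-to-all couplings [6,7], open nearest-neighbor chains [8], and almost all interaction graphs [9]. The arguments do not cover a ring, which has no boundary and whose sites are all equivalent. Nor can the answer be read off from the geometry. Some graphs have hidden symmetries beyond their automorphisms [10], and an Ising ring driven only by a transverse field generates an algebra of dimension just $3N-1$ [11]. Local symmetric Hamiltonians also restrict the relative phases between sectors [12,13].

In this work, we determine the Lie algebra of the ring for all $N$, including the full van der Waals interaction. This yields necessary and sufficient conditions for reachability, and criteria that require no knowledge of the ground state. The proof uses two classical ideas: selecting neighbor-dependent transitions by their frequency [14], and generating a large Lie algebra from operators of rank one [15]. Its main new ingredient is an extremal argument on the longest run of unexcited atoms, which shows that each sector is generated by one explicit state with at most three excitations. No step relies on computer calculations.

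Section II fixes the model, and Sec. III presents the Lie algebra and the reachable states. Section IV applies these results to the Ising and Heisenberg targets. Sections V and VI treat other geometries and other initial states, and Sec. VII concludes. The appendices prove the main theorem.

## II. Variational quantum eigensolver on a ring

### A. Resource Hamiltonians

We label the atoms by $j\in\mathbb Z_N$ with $N\ge3$. As in Ref. [4], the system evolves under $H_d+\Omega(t)H_\Omega-\Delta(t)H_\Delta$, where

$$
H_\Omega=\sum_j\sigma_x^{(j)},\qquad H_\Delta=\sum_j\sigma_z^{(j)},\qquad H_d=\sum_{i<j}V_{ij}\,\sigma_z^{(i)}\sigma_z^{(j)} .
$$

The real coupling $V_{ij}=V_r$ depends only on the distance $r$ between $i$ and $j$ along the ring. We assume that the nearest-neighbor coupling dominates:

$$
|V_1|>\sum_{j=2}^{N-2}|V_{0j}| . \tag{1}
$$

Condition (1) holds for every power law $V_r\propto[\sin(\pi r/N)]^{-\alpha}$ with $\alpha\ge3$, and in particular for the van der Waals case $\alpha=6$. To see this, let $N\ge4$ and $x_j=\sin(\pi/N)/\sin(\pi j/N)$. Then $x_j\le2^{-1/2}$ for $2\le j\le N-2$, and

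$$
\sum_{j=1}^{N-1}x_j^2=\frac{N^2-1}{3}\sin^2\frac{\pi}{N}<\frac{\pi^2}{3}.
$$

Therefore $\sum_{j=2}^{N-2}x_j^\alpha<(\pi^2/3-2)/\sqrt2<1$.

We write $n_j=(1-\sigma_z^{(j)})/2$ for the excitation number of atom $j$ and $\lvert\mathbf 0\rangle$ for the unexcited state. For a binary word $u$, the basis state $\lvert u\rangle_j$ carries $u$ on the sites $j,j+1,\dots$ and zeros elsewhere. The symbol $1^a$ denotes $a$ consecutive ones.

### B. Circuits and target Hamiltonians

A VQE circuit is a finite product of layers $\exp[-i\,\delta t\,(H_d+\Omega H_\Omega-\Delta H_\Delta)]$ with $\delta t\ge0$. We confine $(\Omega,\Delta)$ to an arbitrary fixed rectangle with nonempty interior. A state is *reachable* if some circuit prepares it exactly, up to a global phase. The initial state is $\lvert\mathbf 0\rangle$ unless stated otherwise.

Our examples are the Ising and Heisenberg targets

$$
\mathcal H_I=h_xH_\Omega+h_zH_\Delta+J\sum_j\sigma_z^{(j)}\sigma_z^{(j+1)},\qquad
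\mathcal H_H=hH_\Delta+J\sum_j\vec\sigma^{(j)}\!\cdot\vec\sigma^{(j+1)},
$$

with $J\ne0$ and arbitrary real fields.

## III. Lie algebra and reachability

### A. Symmetries and invariant subspaces

The resources commute with the dihedral group $D_N$, which is generated by the shift $T:j\mapsto j+1$ and the reflection $R:j\mapsto-j$. The Hilbert space decomposes as $\bigoplus_\lambda M_\lambda\otimes\mathbb C^{d_\lambda}$, where $d_\lambda$ is the dimension of the irreducible representation $\lambda$. We identify the *sector* $M_\lambda$ with the eigenspace listed in Table I. An operator commuting with $D_N$ is the same as an independent choice of one operator on each $M_\lambda$.

The dimensions $m_\lambda=\dim M_\lambda$ follow from the character formula and $\operatorname{Tr}g=2^{c(g)}$, where $c(g)$ counts the cycles of the permutation $g$. We abbreviate

$$
\nu_q=\frac1N\sum_{r=0}^{N-1}2^{\gcd(r,N)}\cos\frac{2\pi qr}{N},\qquad
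\rho=\begin{cases}2^{(N-1)/2}&N\text{ odd},\\ 3\cdot2^{N/2-2}&N\text{ even}.\end{cases}
$$

| $\lambda$ | $M_\lambda$ | $m_\lambda$ | Seed $s_\lambda\in M_\lambda$ |
|---|---|---|---|
| $A_1$ | $T=1,\ R=1$ | $\nu_0/2+\rho$ | $\lvert\mathbf 0\rangle$ |
| $A_2$ | $T=1,\ R=-1$ | $\nu_0/2-\rho$ | $\sum_j(\lvert1101\rangle_j-\lvert1011\rangle_j)$ |
| $B_1$ | $T=-1,\ R=1$ | $\nu_{N/2}/2+2^{N/2-2}$ | $\sum_j(-1)^j\lvert1\rangle_j$ |
| $B_2$ | $T=-1,\ R=-1$ | $\nu_{N/2}/2-2^{N/2-2}$ | $\sum_j(-1)^j\lvert11\rangle_j$ |
| $E_q$ | $T=e^{2\pi iq/N}$ | $\nu_q$ | $\sum_je^{-2\pi iqj/N}\lvert1\rangle_j$ |

*Table I. Sectors of the ring. Here $1\le q<N/2$ and $d_{E_q}=2$, while all other $d_\lambda$ equal one. The sectors $B_1$ and $B_2$ occur for even $N$, and $A_2$ occurs for $N\ge6$.*

### B. Lie algebra

Let $\mathfrak g_R$ be the real Lie algebra generated by $iH_d$, $iH_\Omega$, and $iH_\Delta$. Let $\mathfrak s=\bigoplus_\lambda\mathfrak{su}(M_\lambda)$. By the linear independence of characters, $\mathfrak s$ consists of the skew-Hermitian $D_N$-invariant operators $Y$ with $\operatorname{Tr}(gY)=0$ for all $g\in D_N$. Finally, let $z$ act on each $M_\lambda$ as the mean eigenvalue of $H_d$ in that sector.

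**Theorem 1.** *Let $N\ge3$ and assume (1). Then*

$$
\mathfrak g_R=\mathfrak s\oplus\mathbb R\,iz\;\cong\;\bigoplus_\lambda\mathfrak{su}(m_\lambda)\oplus\mathfrak u(1), \tag{2}
$$

*with exactly two exceptions: $N=4$ with $V_2=0$, and $N=8$ with $V_2=V_4$. In particular, Eq. (2) holds for every van der Waals ring.*

The proof occupies Appendices A–D. Both exceptions occur for purely nearest-neighbor coupling. In the first, the resources act on $M_{E_1}$ only by global rotations and phases. In the second, a hidden symmetry splits $M_{A_2}$ into two three-dimensional invariant subspaces. We exclude these two cases in Secs. III D, IV, and VI.

Equation (2) reproduces the Lie algebras computed in Ref. [4]. It also shows that every symmetry of the resources is a linear combination of dihedral permutations. For $N=10$, Table I gives $m_{A_1}=78$ and $m_{A_2}=30$. Thus the initial state lies in the 78-dimensional block, rather than in the 30-dimensional one listed for it in Ref. [4].

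### C. Simulability analysis

A target $\mathcal H$ can be simulated if $i\mathcal H\in\mathfrak g_R$. In Ref. [4], adding either target enlarged the center for $N=4,6,8,9,10$, but not for $N=3,5,7$. The general rule is as follows.

**Corollary 1.** *On a van der Waals ring, each of $\mathcal H_I$ and $\mathcal H_H$ can be simulated if and only if $N$ is prime. Otherwise, adding it to the resources adds exactly one central element.*

*Proof.* By Eq. (2), an invariant $\mathcal H$ can be simulated if and only if $\operatorname{Tr}(g\mathcal H)=\kappa\operatorname{Tr}(gH_d)$ for some constant $\kappa$ and all $g\in D_N$. If this fails, adding $\mathcal H$ adds just its central part. The field terms do not contribute to these traces. For each axis $a$, the trace $\operatorname{Tr}(g\,\sigma_a^{(i)}\sigma_a^{(j)})$ equals $2^{c(g)}$ if $i$ and $j$ lie in the same cycle of $g$, and it vanishes otherwise.

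Let $N$ be prime. A nontrivial shift has one cycle, which contains $N$ pairs at every distance. A reflection exchanges exactly one pair at every distance. So for any distance-dependent couplings, the traces depend only on $\sum_rV_r$. This sum is nonzero for $H_d$, and hence $\kappa$ exists.

Let $p$ be a divisor of $N$ with $1<p<N$. No cycle of $T^p$ contains neighboring sites. Thus $\operatorname{Tr}(T^p\mathcal H)=0$, whereas $\operatorname{Tr}(T^pH_d)\ne0$. This forces $\kappa=0$, which contradicts $\operatorname{Tr}(T\mathcal H)\neq0$. ∎

### D. Reachable states

We use a theorem of Jurdjevic and Sussmann [16, Sec. 7]. Suppose that $X_0,\dots,X_p$ generate the Lie algebra of a compact, connected, semisimple Lie group. Then there is a time $\tau>0$ such that the system $\dot S=(X_0+\sum_iu_iX_i)S$ can be steered from the identity to any group element in time exactly $\tau$, using piecewise constant controls with $|u_i|\le1$.

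**Theorem 2.** *Assume that Eq. (2) holds.*

*(a) From an initial state in $M_\lambda$, the reachable states are exactly the unit vectors of $M_\lambda$. In particular, a state is reachable from $\lvert\mathbf 0\rangle$ if and only if it is $D_N$-invariant.*

*(b) Let $N=5$ or $N\ge7$. A state $\phi$ is reachable from an arbitrary state $\psi$ if and only if $\langle\phi\vert g\vert\phi\rangle=\langle\psi\vert g\vert\psi\rangle$ for all $g\in D_N$.*

*Proof.* The conditions are necessary because every circuit commutes with $D_N$.

A circuit of duration $\tau$ has the form $e^{-i\tau z}S$, where $S$ is produced by the same pulses with $H_d-z$ in place of $H_d$. The modified resources generate $\mathfrak s$. After shifting and rescaling the controls, the quoted theorem provides one value of $\tau$ for which every $S\in\prod_\lambda\mathrm{SU}(M_\lambda)$ occurs. This proves (a).

For (b), we follow the argument of Marvian and Spekkens for general symmetric unitaries [17]. The numbers $\langle\psi\vert g\vert\psi\rangle$ determine the unnormalized reduced states of $\psi$ on the factors $\mathbb C^{d_\lambda}$. If these agree with those of $\phi$, the uniqueness of purifications gives unitaries $S_\lambda$ on $M_\lambda$ that map $e^{-i\tau z}\psi$ to $\phi$.

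It remains to arrange $\det S_\lambda=1$. Under global rotations, the seeds of $A_1$, of $E_q$ and $B_1$, of $B_2$, and of $A_2$ generate multiplets of dimension $N+1$, $N-1$, $N-3$, and $N-5$, respectively. Hence $m_\lambda>d_\lambda$ for every sector that occurs. The state $\psi$ is therefore supported on a proper subspace of each $M_\lambda$, and we may adjust the determinant on its complement. ∎

Consequently, the optimal VQE energy for a $D_N$-invariant target is its lowest eigenvalue in $M_{A_1}$. No additional $D_N$-invariant control can lower it.

## IV. Ground states for all system sizes

Reference [4] asks whether accessible properties of the target Hamiltonian can confirm reachability. Theorem 2 shows that the signs of its matrix elements can do so.

**Corollary 2.** *(a) Suppose that a $D_N$-invariant target has real nonpositive off-diagonal matrix elements, possibly after a global rotation. Then it has a reachable ground state. This applies to $\mathcal H_I$ for all $N$ and all parameters.*

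*(b) Let $N$ be even and $J>0$. Then $\mathcal H_H$ has a reachable ground state if and only if its minimal energy is attained at an even excitation number. For $h=0$, this is the case if and only if $4$ divides $N$.*

*Proof.* (a) By the Perron–Frobenius theorem, there is a ground state with nonnegative amplitudes. Its average over $D_N$ is a nonzero invariant ground state. Global rotations commute with $D_N$, and a rotation about the $z$ axis makes $h_x\le0$.

(b) We use Marshall's sign rule [18]. Multiply each basis state by $(-1)^{\sum_jjn_j}$. At a fixed excitation number $k$, the Hamiltonian becomes an irreducible matrix with nonpositive off-diagonal entries, and it still commutes with $D_N$. Its lowest eigenvector is therefore unique, positive, and invariant.

Undoing the signs gives a state $\phi_k$ with $R\phi_k=\phi_k$ and $T\phi_k=(-1)^k\phi_k$. So $\phi_k$ lies in $M_{A_1}$ for even $k$ and in $M_{B_1}$ for odd $k$. The ground space is spanned by the $\phi_k$ of minimal energy. For $h=0$, the ground state is unique and has $k=N/2$ [19]. ∎

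For odd $N$, Theorem 2 remains an exact criterion, but we do not determine the symmetry of the antiferromagnetic Heisenberg ground state. Bärwinkel et al. [20] proposed the momentum rule $q\equiv\pm k(N+1)/2\pmod N$, supported by numerical results and by proofs in special cases. It would imply that the ground state is unreachable unless it is fully polarized.

## V. Other geometries

We now place $N\ge2$ atoms at arbitrary positions and use the Rydberg drift $\hat V=\sum_{i<j}V_{ij}n_in_j$. We assume only that $V_{ij}>0$ for all $i\neq j$. The controls are $H_\Omega$, $H_\Delta$, and possibly finitely many further Hamiltonians, each with an amplitude ranging over an interval. On a ring, $4\hat V$ differs from $H_d$ only by a detuning and a constant.

**Theorem 3.** *Let $U_0$ be the smallest subspace that contains $\lvert\mathbf 0\rangle$ and is invariant under all resources. Then the reachable states are exactly the unit vectors of $U_0$.*

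*Proof.* Apply Eq. (A1) with $f$ the indicator function of zero. Since the couplings are positive, $\Phi_j=0$ only if all atoms other than $j$ are unexcited. The complexified Lie algebra therefore contains $\lvert u\rangle\langle\mathbf 0\rvert$, where $u=F\lvert\mathbf 0\rangle$ and $F$ is the global raising operator. It also contains the commutator of $F$ with this operator, which is $\lvert Fu\rangle\langle\mathbf 0\rvert$.

The vectors $\lvert\mathbf 0\rangle$, $u$, and $Fu$ are nonzero and mutually orthogonal. By Lemma 2 of Appendix C, the Lie algebra contains $\mathfrak{su}(U_0)$. The theorem of Ref. [16], applied to $\mathrm{SU}(U_0)$, completes the proof. ∎

The test of Ref. [4] is thus sufficient for every Rydberg array, even one with hidden symmetries.

**Corollary 3.** *Let atoms with van der Waals interactions occupy any finite subset of the square or triangular lattice. Then the nearest-neighbor Ising model with uniform fields on this subset has a reachable ground state.*

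*Proof.* In units of the nearest-neighbor coupling, the couplings of an atom to all more distant sites sum to at most $4\zeta(3)L_{-4}(3)-4<0.66$ on the square lattice. On the triangular lattice they sum to at most $6\zeta(3)L_{-3}(3)-6<0.38$. Here $L_{-4}$ and $L_{-3}$ are Dirichlet $L$-functions.

As in Appendix A, we therefore obtain the operators $F_c$ that excite an atom with exactly $c$ excited nearest neighbors. The space $U_0$ for the global controls is spanned by products of $F_c$, $F_c^\dagger$, $\hat V$, and $H_\Delta$ applied to $\lvert\mathbf 0\rangle$. Each such vector is an eigenvector of $w=\sum_{\langle ij\rangle}n_in_j$, so $U_0$ is invariant under $w$.

The space $U_0$ is also invariant under the global spin flip. The sum of $w$ and its flipped version is $\frac12\sum_{\langle ij\rangle}(1+\sigma_z^{(i)}\sigma_z^{(j)})$. Hence the target leaves $U_0$ invariant.

After a global rotation, the target has a ground state with nonnegative amplitudes. This state overlaps $\lvert+\rangle^{\otimes N}\in U_0$, so its projection onto $U_0$ is a nonzero ground state. Theorem 3 now applies. ∎

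## VI. Initial state selection

Consider an even van der Waals ring for which the test in Corollary 2(b) fails. The Heisenberg ground space then lies in $M_{B_1}$. By Theorem 2(a), it can be reached from the normalized seed $s_{B_1}$, which has a single excitation.

No product state can replace this seed. The reflection $TR$ is a product of disjoint swaps, so its expectation value in a product state is nonnegative. It commutes with every circuit and equals $-1$ on $M_{B_1}$. The ground-state fidelity from any product state is therefore at most $1/2$. The Néel state attains this bound, because half of its weight lies in $M_{B_1}$.

Alternatively, one can keep $\lvert\mathbf 0\rangle$ and add a staggered detuning $\sum_j(-1)^jn_j$. This control maps $\sum_j\lvert1\rangle_j$ to $s_{B_1}$, so $U_0$ contains both $M_{A_1}$ and $M_{B_1}$. By Theorem 3, the antiferromagnetic Heisenberg ground state is then reachable for every even $N$ and every $h$.

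## VII. Conclusion

We have determined the Lie algebra of a globally controlled Rydberg ring for every size. Dihedral symmetry is the only obstruction to preparing a state from the unexcited ring. For arbitrary geometries, the invariant subspace of the initial state describes the reachable set exactly.

These results establish that suitable pulses exist. They do not bound the number of layers or guarantee that an optimizer finds them. Depth bounds for physically relevant ground states, and a proof of the momentum rule for odd Heisenberg rings, are not addressed here.

## Appendix A: Operators in the Lie algebra

Let $\mathfrak g^{\mathbb C}$ be the complexification of the resource Lie algebra. Write $b_j^\dagger=\lvert1\rangle\langle0\rvert$ on atom $j$, and set $F=\sum_jb_j^\dagger$. The operators $F$ and $F^\dagger$ are the eigencomponents of $H_\Omega$ under commutation with $H_\Delta$, so both lie in $\mathfrak g^{\mathbb C}$.

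In any geometry, $[\hat V,b_j^\dagger]=b_j^\dagger\Phi_j$ with $\Phi_j=\sum_{i\ne j}V_{ij}n_i$. Repeated commutators and polynomial interpolation give

$$
\sum_jb_j^\dagger f(\Phi_j)\in\mathfrak g^{\mathbb C}\quad\text{for every function }f. \tag{A1}
$$

We now return to the ring. When atom $j$ has $c$ excited neighbors, $\Phi_j$ lies in $cV_1+\mathcal I$. Here $\mathcal I$ is a fixed interval whose length is the right-hand side of (1). These three intervals are disjoint, so $\mathfrak g^{\mathbb C}$ contains

$$
F_c=\sum_jb_j^\dagger\,\Pi[n_{j-1}+n_{j+1}=c],\qquad c=0,1,2,
$$

where $\Pi$ projects onto the stated condition.

Next, consider filling an interval of $a$ empty sites with excitations. Let $P_a$, for $1\le a\le N-1$, be the sum of this operation over all intervals with no excited neighbor. Let $Q_a$, for $1\le a\le N-2$, be the sum over all intervals with exactly one excited neighbor. Then $P_1=F_0$ and $Q_1=F_1$. Within these ranges,

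$$
[F_1,P_a]=2P_{a+1},\qquad[F_2,P_a]=Q_{a+1}.
$$

To verify this, compare a flip at site $j$ with the filling of an interval $I$. If $j\in I$, both products vanish. If $j$ is neither in nor adjacent to $I$, the two operations commute. If $j$ is adjacent to $I$, only the product that fills $I$ first is nonzero. It fills $I\cup\{j\}$, and it requires the outer neighbor of $I$ to be empty and that of $j$ to have occupation $c-1$. Summing over both sides of $I$ gives the two identities. Hence all $P_a$ and $Q_a$ lie in $\mathfrak g^{\mathbb C}$.

Finally, let $w=\sum_jn_jn_{j+1}$. It commutes with $H_d$ and $H_\Delta$, and $[w,F_c]=cF_c$. Since $H_d$, $H_\Delta$, and the $F_c$ and $F_c^\dagger$ generate $\mathfrak g^{\mathbb C}$, commutation with $w$ preserves $\mathfrak g^{\mathbb C}$. Thus

$$
\mathfrak l=\mathfrak g^{\mathbb C}+\mathbb Cw+\mathbb C\mathbb 1
$$

is a Lie algebra that is closed under adjoints and satisfies $[\mathfrak l,\mathfrak l]\subseteq\mathfrak g^{\mathbb C}$. It contains $\hat V$ and $\sum_j\sigma_z^{(j)}\sigma_z^{(j+1)}$. By global rotations, it also contains the hopping operator $K=\sum_j(b_j^\dagger b_{j+1}+b_{j+1}^\dagger b_j)$.

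## Appendix B: Each sector is generated by its seed

**Lemma 1.** *The smallest $\mathfrak l$-invariant subspace containing $s_\lambda$ is $M_\lambda$.*

*Proof.* Orthogonal complements of invariant subspaces are invariant, and different sectors are orthogonal. It therefore suffices to show that a nonzero invariant subspace $W\subseteq M_\lambda$ overlaps some seed. We may assume that $W$ is orthogonal to $\lvert\mathbf 0\rangle$.

For $\psi\in W$, let $\psi_j(u)$ be the amplitude of $\lvert u\rangle_j$. Call a word $u$ *visible* if $\psi_j(u)\ne0$ for some $j$ and some $\psi\in W$. Let $L$ be the least length of a visible word. Then $L\le N-1$, because the fully excited state alone does not span an invariant subspace. Call a word of length $L$ that begins and ends with $1$ a *core*. By minimality, some core is visible.

We repeatedly use the following observation: if $u$ is not visible, then $(Y\psi)_j(u)=0$ for all $Y\in\mathfrak l$ and $\psi\in W$.

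If $L=1$, then $W$ overlaps the one-excitation part of $M_\lambda$. For $\lambda=A_1$, applying $F^\dagger$ would give an overlap with $\lvert\mathbf 0\rangle$. In the other sectors, this part is either zero or spanned by $s_\lambda$. From now on, let $L\ge2$.

*Step 1: Some core beginning with $11$ is visible.* Suppose not. Take any core $10y$, and let $c=1+y_1$, where $y_1$ is the first letter of $y$. The vanishing amplitude $(F_c\psi)_j(11y)$ is a sum over words obtained from $11y$ by removing one excitation.

Removing the first or last excitation gives a shorter word. Removing the second gives $10y$, and this term occurs by our choice of $c$. Removing any other leaves a core beginning with $11$. Hence $\psi_j(10y)=0$. No core would be visible, which is a contradiction.

*Step 2: Shifting relations.* Let $a\in\{1,2\}$ with $a<L$. Let $v$ have length $L-a$ and begin and end with $1$. Filling zeros inside $v$ does not increase its length, so

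$$
0=(Q_a^\dagger\psi)_j(v)=\psi_{j-a}(1^av)+\psi_j(v1^a). \tag{B1}
$$

If $L=2$, this gives $\psi_{j-1}(11)=-\psi_j(11)$. Then $N$ is even and $W$ overlaps $s_{B_2}$.

If $L\ge3$, take $v$ of length $L-2$. Using Eq. (B1) twice with $a=1$ gives

$$
\psi_{j-2}(11v)=-\psi_{j-1}(1v1)=\psi_j(v11).
$$

Using it with $a=2$ gives $\psi_{j-2}(11v)=-\psi_j(v11)$. So all three amplitudes vanish. Thus no visible core begins with $111$, and none both begins and ends with $11$. Together with Step 1, this shows that $L\ge4$ and that some core $11y01$ is visible, where $y$ is empty or begins with $0$.

*Step 3: The word $y$ is empty.* Suppose first that $y$ ends with $1$. The core $11y11$ is not visible, and

$$
0=(F_2\psi)_j(11y11)=\psi_j(11y01).
$$

Indeed, the first two letters and the last letter do not have two excited neighbors, and removing an excitation within $y$ leaves $11$ at both ends.

Suppose instead that $y$ ends with $0$. The word $11y1$ is too short to be visible, and only the two outward hops increase its length. Therefore

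$$
0=(K\psi)_j(11y1)=\psi_{j-1}(101y1)+\psi_j(11y01).
$$

The two configurations on the right have different eigenvalues of $w$. Since $W$ is spanned by eigenvectors of $w$, both terms vanish. Either case contradicts the visibility of $11y01$.

*Step 4: The case $L=4$.* Now $1101$ is visible and $1111$ is not. Hence

$$
0=(F_2\psi)_j(1111)=\psi_j(1101)+\psi_j(1011).
$$

Equation (B1) with $v=101$ gives $\psi_{j-1}(1101)=-\psi_j(1011)$. So $\psi_j(1101)$ is independent of $j$, and $\langle s_{A_2}\vert\psi\rangle=2N\psi_0(1101)$. This is nonzero for some $\psi\in W$. ∎

## Appendix C: Controllability within each sector

**Lemma 2.** *Let $\mathfrak a$ be a complex Lie algebra of operators on a finite-dimensional Hilbert space, closed under adjoints. Suppose that it contains $\lvert u\rangle\langle t\rvert$ and $\lvert u'\rangle\langle t\rvert$, where $t,u,u'$ are nonzero and mutually orthogonal. Let $U$ be the smallest invariant subspace containing any one of these vectors. Then $\mathfrak a$ contains $\mathfrak{sl}(U)$, extended by zero on $U^\perp$.*

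*Proof.* The two operators and their adjoints generate $\mathfrak{sl}$ of the span of $t,u,u'$. Choose a subspace $U'$ of maximal dimension that contains this span and satisfies $\mathfrak{sl}(U')\subseteq\mathfrak a$.

Under commutation with $\mathfrak{sl}(U')$, the block $\operatorname{Hom}(U',U'^\perp)$ is a sum of copies of the dual representation. The other three blocks contain only the defining, adjoint, and trivial representations. These are inequivalent to the dual because $\dim U'\ge3$.

If $U'$ were not invariant, the submodule $\mathfrak a$ would therefore meet $\operatorname{Hom}(U',U'^\perp)$ nontrivially. It would contain $\{\lvert y\rangle\langle x\rvert:x\in U'\}$ for some nonzero $y\in U'^\perp$. With their adjoints, these operators generate $\mathfrak{sl}(U'\oplus\mathbb Cy)$, contradicting maximality. So $U'$ is invariant and irreducible, and $U'=U$. ∎

We now show that the restriction of $\mathfrak l$ to each sector contains $\mathfrak{sl}(M_\lambda)$. Write $s=s_\lambda$. It suffices to find $X,Z\in\mathfrak l$ with three properties:

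1. On $M_\lambda$, the operator $X$ is proportional to $\lvert t\rangle\langle s\rvert$, where $t=Xs$.
2. $Z^\dagger t=0$.
3. The vectors $s$, $t$, and $Zs$ are nonzero and mutually orthogonal.

The restriction then contains $\lvert s\rangle\langle t\rvert$ and $[Z,\lvert s\rangle\langle t\rvert]=\lvert Zs\rangle\langle t\rvert$, and Lemmas 1 and 2 apply.

Below, a *run* is a maximal block of consecutive excitations. The operator $P_1^\dagger$ annihilates configurations without a run of length one. The operator $Q_a^\dagger$ annihilates those without a run longer than $a$. Vectors in $M_{A_2}$ vanish on configurations fixed by any reflection. Vectors in $M_{B_2}$ vanish on configurations fixed by a reflection through a site.

**Sector $A_1$.** Take $X=P_{N-1}$, which acts only on $\lvert\mathbf 0\rangle$, and $Z=P_1$. Then $t=\sum_j\lvert1^{N-1}\rangle_j$ and $Z^\dagger t=0$. The three vectors have $0$, $N-1$, and $1$ excitations.

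**Sectors $E_q$ and $B_1$ for $N\ge5$.** Set $\theta=2\pi q/N$, with $q=N/2$ for $B_1$. Take $X=P_{N-3}$, which acts only on configurations with at most one excitation. Then

$$
t=\sum_je^{-i\theta j}\lvert101^{N-3}\rangle_j,
$$

which is nonzero because its $N$ configurations are distinct. Take $Z=Q_{N-3}+Q_{N-2}$, so that $Z^\dagger t=0$. We have

$$
Q_as=(1+e^{-i\theta a})\sum_je^{-i\theta j}\lvert1^{a+1}\rangle_j .
$$

The prefactor cannot vanish for two consecutive values of $a$. So $Zs$ is nonzero. Its configurations have a single run of length at least three, which makes it orthogonal to $s$ and $t$.

**Sector $B_2$ for $N\ge6$.** Configurations occurring in this sector have between $2$ and $N-2$ excitations. Thus $X=Q_{N-4}$ acts only on those with two excitations, and among these only on $\lvert11\rangle_j$ and $\lvert101\rangle_j$. The latter is fixed by a reflection through a site and does not occur. This gives the first property, with $t=2\sum_j(-1)^j\lvert1^{N-2}\rangle_j$.

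Take $Z=P_1$. Then $Z^\dagger t=0$, and $Zs$ has amplitude one on $\lvert1101\rangle_0$. The three vectors have $2$, $N-2$, and $3$ excitations.

**Sector $A_2$ for $N\ge9$.** Take $X=P_{N-6}$. It acts only on configurations $\lvert u\rangle_j$ with $u$ of length at most four. Of these, only $1101$ and $1011$ lack a reflection symmetry. This gives the first property, with

$$
t=\sum_j\big(\lvert110101^{N-6}\rangle_j-\lvert101101^{N-6}\rangle_j\big).
$$

The three run lengths $1$, $2$, and $N-6$ are distinct, and they appear in opposite cyclic orders in the two terms. Hence $t\neq0$.

Take $Z=Q_{N-6}$, so that $Z^\dagger t=0$. The vector $Zs$ has amplitude one on $\lvert1^{N-4}01\rangle_0$. Its configurations have two runs and $N-3$ excitations, so it is orthogonal to $s$ and $t$.

**Sector $A_2$ for $N=8$.** Write $[u]=\sum_j(1-R)\lvert u\rangle_j$. The sector has an orthogonal basis consisting of

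$$
s=[1101],\qquad s'=[11001],\qquad\omega=[11101],\qquad\xi=[110101],
$$

and the spin flips of $s$ and $s'$. Only $\xi$ has three runs, and the other basis vectors have two. Since $F_0$ adds one run, its image lies in $\mathbb C\xi$. Direct application gives $F_0s=\xi$ and $F_0s'=-\xi$, and $F_0$ annihilates the remaining basis vectors.

The eigenvalues of $\hat V$ on $s$ and $s'$ are $V_1+V_2+V_3$ and $V_1+V_3+V_4$. If $V_2\ne V_4$, commutation with $\hat V$ splits $F_0$ into $\lvert\xi\rangle\langle s\rvert$ and $\lvert\xi\rangle\langle s'\rvert$. Lemmas 1 and 2 apply to their adjoints.

If $V_2=V_4$, then $s+s'$ is an eigenvector of $H_d$. The vector $F(s+s')$ has no component along $\xi$. So the spin-one multiplet generated by $s+s'$ is spanned by $s+s'$, $\omega$, and the spin flip of $s+s'$. All three are eigenvectors of $H_d$, and they span a proper invariant subspace. This is the second exception in Theorem 1.

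**Sectors $E_1$ and $B_1$ for $N=4$.** Both are spin-one multiplets, with one state at each excitation number $1,2,3$. The two steps of $F$ change $\hat V$ by $V_1$ and $V_1+V_2$ in $E_1$, and by $V_2$ and $2V_1$ in $B_1$. When these two values differ, commutation with $\hat V$ separates the steps. Together with their adjoints, they then generate $\mathfrak{sl}(3)$.

By (1), the values coincide only in $E_1$ with $V_2=0$. There $H_d$ acts as a combination of $H_\Delta$ and the identity. This is the first exception in Theorem 1.

**Remaining sectors.** The sectors $E_1$ for $N=3$ and $A_2$ for $N=7$ are spin-$\frac12$ doublets, on which global rotations already give $\mathfrak{sl}(2)$. The sectors $B_2$ for $N=4$ and $A_2$ for $N=6$ are one-dimensional.

## Appendix D: Independence of the sectors and the center

Assume that neither exception applies. The algebra $\mathfrak l$ is closed under adjoints, so $[\mathfrak l,\mathfrak l]$ is semisimple. By Appendix C, it restricts onto $\mathfrak{sl}(M_\lambda)$ in every sector. For each $\lambda$ with $m_\lambda\ge2$, exactly one of its simple ideals therefore acts nontrivially on $M_\lambda$.

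Suppose that the same ideal acts on two different sectors. Every automorphism of $\mathfrak{sl}(m)$ is a conjugation, possibly composed with $Y\mapsto-Y^{\mathsf T}$. So the two representations are equivalent or dual. The commuting elements

$$
H_\Delta=[F^\dagger,F],\qquad D=[F_1^\dagger,F_1]
$$

of $[\mathfrak l,\mathfrak l]$ then have equal or opposite joint spectra on the two sectors. The global spin flip preserves each sector and reverses the signs of both operators. Hence the joint spectra must be equal.

The largest eigenvalue of $H_\Delta$ is $N$ on $A_1$, $N-2$ on $E_q$ and $B_1$, $N-4$ on $B_2$, and $N-6$ on $A_2$. This leaves only the sectors $E_q$ and $B_1$ to be distinguished. In these, the top eigenspace of $H_\Delta$ is spanned by the seed. From

$$
D\lvert1\rangle_j=2\lvert1\rangle_j+\lvert1\rangle_{j-1}+\lvert1\rangle_{j+1},
$$

the seed has the eigenvalue $2+2\cos(2\pi q/N)$ under $D$. These values are distinct for $1\le q\le N/2$, which is a contradiction.

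Thus different sectors belong to different ideals, and

$$
\bigoplus_\lambda\mathfrak{sl}(M_\lambda)=[\mathfrak l,\mathfrak l]\subseteq\mathfrak g^{\mathbb C}.
$$

Taking skew-Hermitian elements gives $\mathfrak s\subseteq\mathfrak g_R$.

The operators $iH_\Omega$, $iH_\Delta$, and $i(H_d-z)$ all lie in $\mathfrak s$, so $\mathfrak g_R=\mathfrak s+\mathbb R\,iz$. Finally, $z\neq0$, because

$$
\operatorname{Tr}(Tz)=\operatorname{Tr}(TH_d)=N\sum_{j\ne0}V_{0j}
$$

is nonzero by (1). This completes the proof of Theorem 1. ∎
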